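# The Primordial Particle System in three dimensions is Turing universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article proves that the three-dimensional Primordial Particle System of Schmickl and Stefanec, at its published parameters, can carry out any computation. A finite group of particles in a bounded region simulates an arbitrary two-counter machine. It does so under every update order, whether synchronous, random or adversarial. Consequently no algorithm can decide whether a given group of particles stays together forever.

Keywords: Primordial Particle System, Self-propelled particles, Artificial Life, Universality, Undecidability, Asynchronous update

## 1 Introduction

The Primordial Particle System (PPS) consists of identical self-propelled particles that steer by counting their neighbors. In simulations it forms cell-like structures that grow, divide and die [1], [2]. Schmickl and Stefanec [3] carried the model into three dimensions and gave simulation evidence that structures form there too. How complex can the behavior of this model be? Here we show that it is as complex as that of a universal computer.

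Strozzi [4] has formalized the PPS and its update orders, but we know of no earlier universality theorem for any version of the model. Universality is known for a ray or ball moving among specially designed walls [5]–[8]. From that work we borrow the idea of storing data in a small displacement of a trajectory. As in [7], we use a decision tree whose branches are reunited. The idea of storing a counter in the fractional part of a multiple of an irrational number comes from timed automata [9].

The particular difficulty of the PPS is that it has no walls. Every part of a machine moves at full speed and senses whatever senses it, and the order in which the parts move is uncontrolled.

## 2 The mathematical model

Each particle has a position in $\mathbb R^3$ and a frame of three axes: heading, right and up. Its neighbors are the other particles within distance $r$. The motion law of [3] updates a particle as follows:

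```
N       = number of neighbors
R,L,U,D = neighbors in the right, left, upper, lower half-ball
turn right by  alpha + beta * N * sgn(R - L)
turn up by     alpha + beta * N * sgn(U - D)
move forward by v
```

Here $\operatorname{sgn}0=0$, $\alpha=180^\circ$, $\beta=24^\circ$, $r=3.5$ and $v=0.4$. We measure lengths in steps, so that $v=1$ and $r=8.75$.

A neighbor on the plane between two half-balls, including one at the particle's own position, counts one half for each. This is the only way to treat opposite sides alike and keep $R+L=U+D=N$, as [3] stipulates. We call $R=L$ or $U=D$ a *tie*.

We read the turns as rotations of the particle's own frame. They can also be read as changes of azimuth and elevation, with the half-balls located by trial turns of $90^\circ$ as in the pseudocode of [3]. Everything except Section 3.5 holds under both readings.

Every particle is updated once per time step. A *schedule* divides the particles, anew and arbitrarily in each step, into successive batches. The members of a batch sense simultaneously and then move. This covers synchronous updating, any fixed order, and the random order of [2].

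Call a configuration *planar* if all particles lie in one horizontal plane and all up axes are vertical.

**Lemma 1.** *A planar configuration stays planar. Each update rotates the heading by $24^\circ N$ toward the side with more neighbors, and leaves it unchanged if $R=L$.*

*Proof.* The first turn is a half-turn plus the stated rotation. Since $U=D$, the second turn is exactly $180^\circ$. It reverses the heading, which cancels the first half-turn, and it keeps the up axis vertical. The resulting rule does not depend on which side is named "right". ∎

From now on we identify the plane with $\mathbb C$, and left and right are as seen from above. A *path* is a sequence of points $x_k$ with unit steps. Its heading at time $k$ is $x_k-x_{k-1}$, and step $k$ leads from $x_k$ to $x_{k+1}$.

Suppose each particle is assigned a path. Call the assignment *safe* if, for every $k$, the rule of Lemma 1 gives each particle its assigned step $k$ whenever each other particle is, independently, at its assigned position for time $k$ or for time $k+1$.

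**Lemma 2.** *Particles started on a safe assignment follow it under every schedule.*

*Proof.* Use induction over the batches. When a particle senses in step $k$, those already updated are at their positions for time $k+1$, and the others are at their positions for time $k$. ∎

## 3 Results

A *two-counter machine* has states $0,\dots,K-1$, with $K\ge2$, and counters $m,n\ge0$. One state is halting. Every other state has one of two kinds of instruction:

- increment a counter and go to a given state;
- if a counter is zero go to one given state, and otherwise decrement it and go to another.

Such machines simulate all Turing machines. For one fixed two-counter machine it is undecidable whether it halts from a given configuration $c=(q,m,n)$, where $q$ is the state [10, Ch. 14].

**Theorem 1.** *From a two-counter machine with $K$ states one can compute a planar configuration of $O(K)$ particles (the apparatus), a ball $\Omega$, a number $t_{\max}$, a heading $h$, and distinct points $p(c)$ for the machine configurations $c$, all with algebraic coordinates, with the following property. Add 15 particles at $p(c)$, with heading $h$ and vertical up axis. Then, under every schedule:*

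1. *The apparatus stays in $\Omega$, and its positions and headings have period 15.*
2. *If $c$ has a successor $c'$, the 15 particles stay in $\Omega$ until they stand at $p(c')$ with heading $h$. This takes a positive multiple of 15 steps, at most $t_{\max}$.*
3. *If $c$ is halting, the 15 particles leave $\Omega$ and recede to infinity.*

**Corollary.** *For some fixed number of particles, it is undecidable whether a configuration with algebraic coordinates stays bounded in $\mathbb R^3$. In a sufficiently large fixed cubic habitat, walled or wrapped, it is undecidable whether a particle ever leaves a given ball. Both statements hold for every schedule.*

### 3.1 A token and a rotor

A *pile* is a set of particles assigned the same path. The data will be carried by the *token*, a pile of 15 particles. A token with no outside neighbors flies straight. Its members, moved or not, lie on its line of motion, so $R=L$. Moreover $15\cdot24^\circ=360^\circ$, so a particle that sees the whole token does not notice it in the size of its turn.

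Let $\zeta=e^{2\pi i/15}$ and define
$$A_0=0,\qquad A_{k+1}=A_k+\zeta^{-k}\quad(k\in\mathbb Z).$$
These points run clockwise around a regular 15-gon with center $G\approx(0.5,-2.3523)$ and circumradius $\rho\approx2.4049$. They satisfy $A_{1-k}=1-\overline{A_k}$, and their coordinates are:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| Re | 1 | 1.9135 | 2.5827 | 2.8917 | 2.7872 | 2.2872 | 1.4781 | 0.5 |
| Im | 0 | −0.4067 | −1.1499 | −2.1009 | −3.0955 | −3.9615 | −4.5493 | −4.7572 |

For $\mu\in\{42,43\}$ and $\eta=\pm0.001$, a *rotor* consists of 137 particles in three piles. At time $k$:

- the *main pile*, with $\mu$ particles, is at $A_k$;
- the *side pile*, with 15 particles, is at $A_k+i\eta$;
- the *ballast*, with $122-\mu$ particles, is at $A_{k-5}$.

Step $k$ is a *contact step* if the token sees the main and side piles at both their possible positions, these piles see the token at both its possible positions, and token and ballast cannot see each other. It is a *free step* if token and rotor cannot see each other at all. We must avoid everything in between, since there the counts would depend on the schedule.

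**Lemma 3.** *In contact steps and free steps, the rotor particles make their assigned moves. In a contact step the token turns by $96^\circ$ if $\mu=42$, and by $72^\circ$ if $\mu=43$, in either of the following cases:*

- *Both $A_k$ and $A_{k+1}$ are strictly on one side of its heading line. It then turns away from that side.*
- *Both are on the line, and both positions of the side pile are strictly on one side. It then turns away from the side pile.*

*Proof.* All rotor particles see each other, because $2\rho+0.001<r$. So each has $N=136$ or $151$, and $N\equiv1\pmod{15}$. It remains to check that each has a majority on its right.

The directed line through $A_{j-1}$ and $A_j$ has all other vertices on its right, at distance at least $\sin24^\circ>0.4$. A member of the main or side pile therefore has the whole ballast on its right. That is at least 79 particles, against at most $43+15+15=73$ others. A member of the ballast has the other two piles on its right and nobody on its left.

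A token member has $N=14+\mu+15$, which is 71 or 72. Modulo $360^\circ$, the angle $24^\circ N$ is $-96^\circ$ or $-72^\circ$. In the first case the main pile determines the majority, since $\mu>15+14$. In the second case the side pile does, since $15>14$. ∎

### 3.2 A switch and a merge

Tables 1 and 2 define token paths $T_k$ through their headings $\varphi_k$, by $T_k-T_{k-1}=e^{i\varphi_k}$. Each path continues straight before its first row and after its last row. These continuations are its *entry ray* and *exit ray*.

- The *switch* has $\mu=42$, one entry and two exits. It is fixed by $T_0=7.95$.
- The *merge* has $\mu=43$, two entries and one exit. It is fixed by $T_1=8.6-0.95i$.

The other columns are rounded values of
$$d_-=|T_k-A_{k-1}|,\qquad d_0=|T_k-A_k|,\qquad d_+=|T_k-A_{k+1}|,$$
$$\lambda_0=\operatorname{Im}\big((A_k-T_k)e^{-i\varphi_k}\big),\qquad \lambda_+=\operatorname{Im}\big((A_{k+1}-T_k)e^{-i\varphi_k}\big).$$
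A positive $\lambda$ means that the main pile is on the token's left.

**Table 1: The switch.**

| part | $k$ | $\varphi_k$ | $T_k$ | $d_-$ | $d_0$ | $d_+$ | $\lambda_0$ | $\lambda_+$ |
|---|---|---|---|---|---|---|---|---|
| entry | −1 | 180° | (8.950, 0) | 10.595 | 9.872 | 8.950 | | |
| | 0 | 180° | (7.950, 0) | 8.873 | 7.950 | 6.950 | 0 | 0 |
| right exit | 1 | 84° | (8.055, 0.995) | 8.116 | 7.124 | 6.299 | 6.91 | 5.96 |
| | 2 | −12° | (9.033, 0.787) | 8.071 | 7.218 | 6.734 | −2.65 | −3.24 |
| | 3 | 84° | (9.137, 1.781) | 7.548 | 7.180 | 7.354 | 6.21 | 5.81 |
| | 4 | −12° | (10.115, 1.573) | 8.010 | 8.104 | 8.689 | −5.10 | −6.09 |
| | 5 | 84° | (10.220, 2.568) | 8.689 | 9.344 | 10.274 | | |
| left exit | 1 | −84° | (8.055, −0.995) | 8.116 | 7.124 | 6.169 | −6.91 | −6.05 |
| | 2 | 12° | (9.033, −0.787) | 8.071 | 7.129 | 6.460 | 1.85 | 0.99 |
| | 3 | −84° | (9.137, −1.781) | 7.353 | 6.585 | 6.254 | −6.45 | −6.24 |
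| | 4 | 12° | (10.115, −1.573) | 7.545 | 7.243 | 7.485 | 0.99 | 0.035 |
| | 5 | −84° | (10.220, −2.568) | 7.343 | 7.451 | 8.054 | −7.45 | −8.03 |
| | 6 | 12° | (11.198, −2.360) | 8.443 | 9.054 | 9.963 | | |

**Table 2: The merge.**

| part | $k$ | $\varphi_k$ | $T_k$ | $d_-$ | $d_0$ | $d_+$ | $\lambda_0$ | $\lambda_+$ |
|---|---|---|---|---|---|---|---|---|
| first entry | −1 | 156° | (9.409, −2.351) | 11.057 | 10.504 | 9.698 | | |
| | 0 | 156° | (8.495, −1.945) | 9.534 | 8.715 | 7.744 | 1.68 | 1.27 |
| | 1 | 84° | (8.600, −0.950) | 8.652 | 7.659 | 6.708 | 7.66 | 6.71 |
| second entry | −1 | −132° | (8.769, 0.659) | 10.509 | 9.741 | 8.794 | | |
| | 0 | −132° | (8.100, −0.084) | 9.019 | 8.100 | 7.100 | −6.08 | −5.33 |
| | 1 | −60° | (8.600, −0.950) | 8.652 | 7.659 | 6.708 | −6.11 | −5.52 |
| exit | 2 | 12° | (9.578, −0.742) | 8.610 | 7.672 | 7.007 | 1.92 | 1.06 |
| | 3 | −60° | (10.078, −1.608) | 8.253 | 7.509 | 7.203 | −6.26 | −6.47 |
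| | 4 | 12° | (11.056, −1.400) | 8.477 | 8.195 | 8.441 | 1.01 | 0.061 |
| | 5 | −60° | (11.556, −2.266) | 8.666 | 8.808 | 9.423 | | |

**Lemma 4.** *Assign the rotor its paths and the token the path $T_k+z$, where $|z|\le0.02$. For the merge, both paths give a safe assignment. For the switch, the right exit is safe if $\operatorname{Im}z>0$ and the left exit is safe if $\operatorname{Im}z<0$. If $\operatorname{Im}z=0$, the right exit is safe for $\eta<0$ and the left exit for $\eta>0$.*

*Proof.* The displacements $z$ and $i\eta$ change every distance and every $\lambda$ by at most $0.021$. A margin of $0.03$ at $z=0$ therefore suffices.

*Distant points.* For $k\le-4$, and after the last row, $|T_k-G|>11.4$. This holds at the nearest such point of each ray, and the distance grows from there outward. Since $r+\rho<11.16$, these points are out of range of the whole rotor.

*The ballast.* We must compare $T_k$ with $A_{k-6}$, $A_{k-5}$ and $A_{k-4}$. In all rows with $k\ge1$ the real parts alone differ by more than $9.2$. For $-3\le k\le0$ the nearest of the three points is $A_{k-6}$, at the following distances:

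| $k$ | −3 | −2 | −1 | 0 |
|---|---|---|---|---|
| switch | 9.53 | 9.62 | 9.70 | 9.58 |
| merge, first entry | 8.98 | 9.02 | 9.23 | 9.34 |
| merge, second entry | 9.92 | 9.94 | 9.89 | 9.67 |

So token and ballast never see each other.

*The main and side piles.* Step $k$ involves three distances. The token's view depends on $d_0$ and $d_+$ in row $k$, and the rotor's view depends on $d_-$ in row $k+1$. For the rows with $\lambda$ entries, all three are below $8.72$. All other tabulated distances exceed $8.78$. So do those for $k=-3,-2$, since there $\operatorname{Re}T_k>9.4$, while $\operatorname{Re}A_j<0$ for $-4\le j\le-1$.

Hence the rows with $\lambda$ entries are contact steps and all other steps are free. In free steps the token flies straight, as assigned.

*The turns.* In every contact step except step 0 of the switch, $\lambda_0$ and $\lambda_+$ have the same sign and modulus above $0.03$. The next heading in the table is the one given by Lemma 3.

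In step 0 of the switch, both positions of the main pile lie at signed distance $\operatorname{Im}z$ to the left of the token's heading line. Both positions of the side pile lie at signed distance $\operatorname{Im}z-\eta$. Lemma 3 gives the stated exit. ∎

### 3.3 Wiring

Write $\omega=\zeta^5$. All headings in the tables are odd multiples of $12^\circ$. We can therefore rotate a switch or merge so that its headings become powers of $\zeta$, and translate it so that its points $T_k$ lie in the ring $\mathbb Z[\zeta]$. We call the result a *station*. Its *center* is the image of $G$. The token's *offset* $z$ is its displacement from the station's path. We will only use offsets with $|z|\le0.001$.

Displacing the rotor of a switch sideways by at most $0.01$ moves its threshold. By Lemma 4, a switch with entry heading $h$ can thus compare $\operatorname{Im}(z\bar h)$ with any constant in $[-0.01,0.01]$, and send equality to whichever exit we choose. Write $z=x+y\omega$ with $x,y$ real. Then
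$$\operatorname{Im}z=\tfrac{\sqrt3}{2}\,y,\qquad \operatorname{Im}(z\bar\omega)=-\tfrac{\sqrt3}{2}\,x .$$
So switches perform the tests $x<\theta$, $x\le\theta$, $y<\theta$ and $y\le\theta$ exactly, for any $|\theta|\le0.01$.

A *corner* is a switch whose threshold sends all our offsets to the right exit. It turns the token clockwise by $96^\circ$. We ignore its left exit.

A *link with shift $d$* is a path made of straight pieces and corners that leaves one station along an exit ray and arrives along an entry ray of another, translated by $d$. A token that leaves with offset $z$ arrives with offset $z+d$.

We require the time from $T_0$ of the first station to $T_0$ of the second to be a multiple of 15. All switches and merges can then be started in phase $k=0$. The token reaches each corner at a fixed time modulo 15, and we set the phase of that corner to match.

**Lemma 5.** *Take finitely many switches and merges with prescribed orientations. Pair some of their exits with entries, using each at most once, and give each pair a shift $d\in\mathbb Z[\zeta]$ with $|d|\le0.01$. The stations can be placed and the pairs linked, with at most 29 corners per link, so that different rotors never see each other and the token meets rotors only as in Lemma 4. This includes its motion along unpaired exit rays.*

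*Proof.* We keep a list of the full lines that carry the rays of the stations placed so far, with paired entry rays translated by their shifts. A line shared by consecutive stations of a link is listed once. Each line passes within distance 12 of the centers of its own stations. Call the layout *clean* if:

- (a) any two centers are more than 30 apart;
- (b) each center is more than 15 from every listed line not belonging to its station;
- (c) any two parallel listed lines are more than 30 apart.

All tabulated points of a station lie within 12 of its center, and $r+\rho<11.16$. A clean layout therefore has no unwanted interactions. Crossings of lines are harmless, since there is only one token.

Place the point $T_0$ of the $j$-th station at $j\Lambda(1+2\omega)=j\Lambda\sqrt3\,i$. No listed line is vertical, and no two lines of one station are parallel. So this layout is clean for large integers $\Lambda$. We now add the links one at a time, keeping it clean.

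*Matching the headings.* Put a corner far out on the exit ray. As it recedes, its center recedes from all old centers and from all old lines not parallel to the ray. By (c), it stays more than 18 from the other lines parallel to the ray. Its own exit line recedes from all old centers and all old parallel lines. Thus the layout stays clean. Since $\zeta^{-4}$ has order 15, at most 14 such corners give the exit ray the heading of the target entry ray. After rotating coordinates, this heading is 1.

*Closing the link.* We use 15 more corners, joined by straight pieces of lengths $\ell_0,\dots,\ell_{15}$ and headings $\zeta^{-4j}$. Each corner contributes a fixed duration and a fixed displacement in $\mathbb Z[\zeta]$. The link is therefore correct if the $\ell_j$ are large integers with
$$\sum_{j=0}^{15}\ell_j\zeta^{-4j}=w,\qquad \sum_{j=0}^{15}\ell_j\equiv t\pmod{15},\tag{1}$$
for certain fixed $w\in\mathbb Z[\zeta]$ and $t\in\mathbb Z$.

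The first equation has an integer solution, because every power of $\zeta$ occurs. The relations $1+\zeta^5+\zeta^{10}=0$ and $1+\zeta^3+\zeta^6+\zeta^9+\zeta^{12}=0$ let us raise $\sum\ell_j$ by 3 or by 5 without changing the first sum. So both conditions in (1) can be met. They remain true when we add
$$\Lambda\cdot(s,1,1,\dots,1,1-s)$$
to the lengths, where $s\in(0,1)$ is rational and $\Lambda$ is a multiple of its denominator.

Let $\Lambda\to\infty$ and shrink the picture by the factor $\Lambda$. The old centers tend to the origin. The old lines tend to lines through the origin whose directions are powers of $\zeta$. The new path tends to a regular star polygon $\{15/4\}$ whose horizontal side contains the origin, at a place determined by $s$. The vertices lie on a circle, so the line of each side contains only its own two vertices. After excluding finitely many values of $s$, we also have:

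- the origin lies on the line of no other side;
- no vertex lies on a line through the origin with direction $\zeta^j\ne1$.

Hence all the new distances in (a)–(c) tend to infinity, except those from the first and last new centers to old horizontal lines other than their own. By (c), these exceed 18. The layout is clean for large $\Lambda$. ∎

### 3.4 The computation

*Proof of Theorem 1.* The number $\tau=\zeta^3+\zeta^{-3}=(\sqrt5-1)/2$ is irrational and belongs to $\mathbb Z[\zeta]$. Let $a$ be a positive power of $\tau$ with $2Ka\le0.001$. Encode $c=(q,m,n)$ by the offset $z(c)=x+y\omega$, where
$$x=a\,(2q+\{m\tau\}),\qquad y=a\,\{n\tau\},$$
and braces denote the fractional part. This encoding is injective, and $|z(c)|\le0.001$.

Build a decision tree of switches. The tests $x<2a,\ x<4a,\dots$ first determine $q$. If the instruction of state $q$ concerns the counter $m$, at most two further tests distinguish the cases below. Here $q'$ is the next state in the case at hand.

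| instruction | case | shift $z(c')-z(c)$ |
|---|---|---|
| increment | $x<a(2q+1-\tau)$ | $2a(q'-q)+a\tau$ |
| | otherwise | $2a(q'-q)+a(\tau-1)$ |
| test and decrement | $x\le2aq$ | $2a(q'-q)$ |
| | $2aq<x<a(2q+\tau)$ | $2a(q'-q)+a(1-\tau)$ |
| | otherwise | $2a(q'-q)-a\tau$ |

Since $\tau$ is irrational, $x\le2aq$ holds exactly when $m=0$. The other four rows add or subtract $\tau$ modulo 1. For the counter $n$, test $y$ in place of $x-2aq$, and multiply the terms involving $\tau$ in the shifts by $\omega$.

Each non-halting leaf of the tree now has a constant shift in $\mathbb Z[\zeta]$, of modulus at most $0.002$. Link these leaves, with their shifts, to a chain of merges, and link the last merge to the root. Give all other links shift zero, and leave the halting leaf unpaired. Lemma 5 realizes this network with $O(K)$ rotors, which form the apparatus.

Let $p(c)$ be the point $T_0$ of the root plus $z(c)$, and let $h$ be the root's entry heading. Let $\Omega$ be a ball containing the unit neighborhoods of all rotors, tabulated points and links.

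Assign the token the path that its offset selects. Lemmas 4 and 5 show that the whole assignment is safe, so by Lemma 2 it is followed under every schedule. The rotors keep their period 15. From a non-halting configuration the token travels along one of finitely many circuits, each lasting a multiple of 15 steps, and returns to the root with offset $z(c')$. From a halting configuration it leaves along the unpaired ray.

All coordinates are algebraic. Cleanliness can therefore be decided, and the choices in Lemma 5 can be found by search. So the construction is computable. ∎

*Proof of the Corollary.* Apply Theorem 1 to a fixed machine with undecidable halting problem. If the machine halts, particles leave $\Omega$ and recede to infinity. Otherwise all particles stay in $\Omega$. In a cube whose faces are farther than $r+1$ from $\Omega$, the motion agrees with that in $\mathbb R^3$ until a particle first leaves $\Omega$. ∎

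### 3.5 Periodic structures need ties

Our rotors rely on the tie $U=D$. When turns are read as rotations of the particle's own frame, every exactly periodic bound structure relies on ties, whether it is planar or not.

**Theorem 2.** *In any configuration in $\mathbb R^3$ and under any schedule, suppose a particle has the same frame at two different times. Then either it moves in a straight line between these times, or in some step between them exactly one of the ties $R=L$ and $U=D$ holds.*

*Proof.* Let $Y$ and $P$ be the rotations by $24^\circ$ about the particle's up and right axes. The product of the half-turns about these axes is the half-turn $F$ about the heading. It satisfies $F^2=1$, $FYF=Y^{-1}$ and $FPF=P^{-1}$.

Suppose no step has exactly one tie. Each step then multiplies the frame by $Y^jFP^k$, where $j$ and $k$ are either both zero or both nonzero modulo 15. The product of these factors is the identity, and so is its square. The square contains $F$ an even number of times. Cancelling these occurrences leaves a product of terms $Y^{\pm j}P^{\pm k}$.

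Radin and Sadun proved that two rotations of odd orders about perpendicular axes generate the free product of their cyclic groups [11, Theorem 2]. Our product is therefore trivial only if all exponents vanish modulo 15. Every step then acts by $F$, which preserves the heading. ∎

## 4 Discussion and Conclusion

The PPS is often compared with the Game of Life [3], which is universal on a synchronously updated grid [12]. Theorem 1 gives the three-dimensional PPS the same computational power, with a fixed number of particles and without any control over their order of movement within a step. In particular, there can be no computable general criterion for whether a PPS structure holds together.

Our machine works inside a plane, much as Bays embedded Conway's Life in a three-dimensional automaton [13]. This plane does not carry the original two-dimensional PPS, however. By Lemma 1, the two half-turns in the law of [3] cancel, and the planar motion is that of $\alpha=0^\circ$. Universality of the original planar model with $\alpha=180^\circ$ remains open.

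The result has other limits. The configurations use coincident particles, the half-count convention and exact arithmetic, and they form a set of measure zero. They are also far larger than the habitat simulated in [3]. We do not claim that they tolerate noise or arise from random initial conditions. Whether the PPS supports computation that is stable under arbitrary small perturbations is the natural next question.
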